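\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf ASYMPTOTICS FOR EXPONENTIAL FUNCTIONALS OF\\ ARBITRARY RANDOM WALKS AND L\'EVY PROCESSES}
\author{Claude}
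\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotics of $\bE[F(I_n)]$, where $I_n$ is the exponential functional of a random walk and $F$ decays polynomially. The step distribution is arbitrary: no Spitzer condition, domain of attraction, regular variation, moment or non-lattice assumption is needed. The limiting coefficients are given in terms of conditioned processes, and the same results are proved for L\'evy processes. The proofs rest on a convolution inequality that holds for every random walk and follows from the exchangeability of its steps.
\end{abstract}

{\small\textit{MSC2020 subject classifications:} Primary 60G50, 60G51; secondary 60F10, 60J55.}

\section{Introduction}

Let $S$ be a random walk on the real line with generic step $X$. Unless $S$ drifts to $+\infty$, its exponential functional $I_n:=\sum_{k=1}^ne^{-S_k}$ tends to infinity. Many questions about processes in random environment then reduce to the decay rate of
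\[
\bE[F(I_n)]
\]
for a function $F$ vanishing at infinity. For example, $F(x)=(1+x)^{-1}$ gives the survival probability of a branching process with geometric offspring laws in an i.i.d.\ environment.

In the branching context, Kozlov \cite{Koz} treated centred walks with finite variance. Later work covers Spitzer's condition \cite{AGKV}, stable domains of attraction \cite{ABKV}, the Cauchy domain \cite{DSV} and regularly varying tails \cite{VZ,BV}. General functions $F$ were studied by Hirano \cite{Hir} and, most completely, by Xu \cite{Xu}. Let $\Lambda$ be the minimiser of $\bE[e^{\lambda X}]$ over $\lambda\ge0$, and let $\theta$ be the decay exponent of $F$. Xu separates six cases according to $\Lambda$, $\theta$ and the behaviour of the walk after an exponential tilt with parameter $\Lambda\wedge\theta$.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Case in \cite{Xu} & Range & Tilted walk & Hypothesis on it in \cite{Xu} & This paper\\ \hline
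I & $0=\Lambda<\theta$ & oscillates & Spitzer's condition & Theorem~\ref{T1}\\
IV & $0=\Lambda<\theta$ & drifts to $-\infty$ & local regular variation & Theorem~\ref{T1}\\ \hline
II & $0<\Lambda<\theta$ & oscillates & stable domain of attraction & Theorem~\ref{T2}\\
V & $0<\Lambda<\theta$ & drifts to $-\infty$ & local regular variation, moments & Theorem~\ref{T2}\\ \hline
III & $\theta=\Lambda$ & oscillates & stable domain of attraction & Theorem~\ref{T3}\\
VI & $\theta\le\Lambda$ & drifts to $-\infty$ & no regularity & Theorem~\ref{T3}\\ \hline
\end{tabular}
\end{center}

We show that all the hypotheses in the fourth column can be removed, and that the oscillating and drifting cases obey the same formulas. In particular, let $\tau_0^-$ be the first entrance time into $(-\infty,0)$. If $F$ is positive and continuous and $\theta>\Lambda$, then
\begin{equation}\label{intro}
\bE[F(I_n)]\sim C_F\cdot\bP(\tau_0^->n)
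\end{equation}
for every walk with steps of both signs. The only exception is a periodic lattice walk with $\Lambda>0$, where $C_F$ is replaced by an explicit sequence bounded away from $0$ and $\infty$.

The proofs also apply to L\'evy processes. There, exact results were known under exponential moment conditions \cite{LX,PPS}, under Spitzer's condition \cite{PS}, and for regularly varying tails \cite{Xu21,MS}. Minchev and Savov \cite{MS} ask whether the regular variation of the tail can be relaxed. The case where the Laplace transform ceases to be finite at a point of $(0,\theta]$ is left open in \cite[Section 1]{Xu}. Our theorems cover both situations.

The usual route to \eqref{intro} is to compute $\bP(\tau_0^->n)$ first, and then to use its regular variation to control convolutions. For first passage times of walks drifting to $-\infty$, Denisov and Shneer \cite{DS} assume instead that $\bP(S_n\ge0)/n$ is a convolution equivalent sequence, and they verify this for several classes of distributions. We replace such assumptions by the inequality
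\begin{equation}\label{introkey}
\bP(|S_k|\le1)\,\bP(S_{n-k}\ge0)\le \frac{C}{\sqrt{k\wedge(n-k)}}\,\bP(S_n\ge0),\qquad 1\le k<n,
\end{equation}
which turns out to hold for every walk with steps of both signs. The reason is that the steps remain exchangeable when we condition on $S_n$. Hence the Littlewood--Offord lemma of Erd\H{o}s \cite{Erd} applies to the conditioned walk, much as in the classical proof of the Kolmogorov--Rogozin inequality. We also need a uniform ratio limit theorem in the tradition of Chung and Erd\H{o}s \cite{CE} and Stone \cite{Sto}, which we derive from an entropy argument of Csisz\'ar \cite{Csi}. The rest of the plan, namely to bound the minimum from below and keep only the two ends of the path, is that of \cite{Hir,LX,Xu}.

Section~\ref{S2} fixes the notation and states the results. Section~\ref{S3} proves \eqref{introkey} and deduces the asymptotics of the probability of staying above a level. The main theorems are proved in Sections~\ref{S4} and~\ref{S5}.

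\section{Preliminaries and main results}\label{S2}

\subsection{Random walks and L\'evy processes}

Throughout, $S=(S_t)_{t\in\T}$ starts from $0$ and is either a random walk, with $\T=\{0,1,2,\dots\}$, or a L\'evy process, with $\T=[0,\infty)$. Time variables range over $\T$. \emph{In integrals over time, $ds$ is the counting measure in the first case and the Lebesgue measure in the second.} Put $X:=S_1$ and
\[
I_t:=\int_{(0,t]}e^{-S_s}ds,\qquad J_t:=\int_{[0,t]}e^{-S_s}ds,\qquad L_t:=\inf_{0\le s\le t}S_s .
\]
Thus $J_t=1+I_t$ for a random walk and $J_t=I_t$ for a L\'evy process. Hats refer to the dual process $\hat S:=-S$. We exclude only monotone processes, that is, we assume
\[
\bP(X>0)>0\quad\text{and}\quad\bP(X<0)>0 .
\]
Then $\cL(\lambda):=\bE[e^{\lambda X}]\in(0,\infty]$ has a unique minimiser $\Lambda$ on $[0,\infty)$, and we set $\varrho:=\cL(\Lambda)$. Chernoff's theorem, which needs no moment assumption \cite[Section 3]{Bah}, states that
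\begin{equation}\label{chernoff}
n^{-1}\log\bP(S_n\ge0)\to\log\varrho .
\end{equation}
If $\cL(\lambda)<\infty$, let $\bP^{(\lambda)}$ be the law with density $\cL(\lambda)^{-t}e^{\lambda S_t}$ up to time $t$. We write $\bQ:=\bP^{(\Lambda)}$, and $\bQ[\,\cdot\,]$ for the corresponding expectation. So $\bQ=\bP$ when $\Lambda=0$.

For $\alpha,\beta\ge0$ let $\psi(y):=e^{-\alpha y^--\beta y^+}$ and $D_t:=\bQ[e^{\alpha L_t-\beta(S_t-L_t)}]$. Spitzer's identity (\cite{Spi}, \cite[Section 45]{Sato}) says that, for $q>0$,
\begin{equation}\label{spitzer}
\int_\T e^{-qt}D_t\,dt=\Big(\int_\T e^{-qt}dt\Big)\exp\Big\{\int_{\T\setminus\{0\}}\frac{e^{-qt}}{t}\big(\bQ[\psi(S_t)]-1\big)dt\Big\}.
\end{equation}
Differentiating in $q$ gives the following form, which is also used in \cite{Xu21,CWX}:
\begin{equation}\label{rec}
tD_t=\int_{(0,t]}\bQ[\psi(S_s)]\,D_{t-s}\,ds .
\end{equation}
Since the right side of \eqref{spitzer} factorises in $\alpha$ and $\beta$, letting $q\downarrow0$ gives
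\begin{equation}\label{VV}
\int_\T\bQ(-L_s\le x,\ S_s-L_s\le y)\,ds=V(x)\hat V(y).
\end{equation}
Here $V$ and $\hat V$ are multiples of the renewal functions of the descending and ascending ladder heights under $\bQ$, and they vanish on $(-\infty,0)$. Write $\widetilde V(\theta):=\int_{[0,\infty)}e^{-\theta x}V(dx)$. We normalise by $V(0)=1$ for a random walk and by $\widetilde V(1)=1$ for a L\'evy process. Then \eqref{VV} determines $\hat V$.

We recall the process conditioned to stay above a level; see \cite{BD,CD}. For $x\ge0$, the process $V(x+S_t)\one_{\{L_t\ge-x\}}$ is a $\bQ$-supermartingale. Its $h$-transform is a measure $\bW_x$ of total mass $V(x)$ on paths that start from $0$ and, when killed, are sent to $+\infty$ for ever. Let $x<x'$ and let $T$ be the first passage time below $-x$. The Markov property of the ladder heights gives $\bQ[V(x'+S_T);T<\infty]=V(x')-V(x)$. Therefore $\bW_x$ is the restriction of $\bW_{x'}$ to $\{L_\infty\ge-x\}$. So $\bW:=\sup_x\bW_x$ is a $\sigma$-finite measure, and for any event $A$ determined by the path up to time $t$,
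\begin{equation}\label{W}
\bW(L_\infty\ge-x)=V(x),\qquad
\bW(A,\,S_t<\infty,\,L_\infty\ge-x)=\bQ[V(x+S_t);A,\,L_t\ge-x].
\end{equation}
Measures of this kind are familiar from penalisation theory \cite{NRY}. The measure $\hat\bW$ is built in the same way from $\hat S$ and $\hat V$. We use the convention $e^{-\infty}=0$.

Finally, let $G$ be the closed group generated by the differences of points in the support of $X$. Either $G=\R$ (the non-lattice case) or $G=h\mathbb Z$ with $h>0$. The law of $S_t$ is carried by a coset $G_t$ of $G$. Let $\mu_t$ be the Lebesgue measure if $G=\R$, and $h$ times the counting measure on $G_t$ otherwise. We call a random walk \emph{aperiodic} if $G_1=G$. In that case $\mu_n$ does not depend on $n$.

\subsection{Main results}

The first two theorems concern functions that satisfy the following condition.

\begin{condition}\label{CF}
$F$ is continuous on $[0,\infty)$, and $F(x)=O(x^{-\theta})$ as $x\to\infty$ for some $\theta>\Lambda$.
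\end{condition}

The rate of decay is
\[
R_t:=\begin{cases}
\bP(\tau_0^->t)=\bP(L_t=0)&\text{if $\Lambda=0$ and $S$ is a random walk},\\
\bE[e^{L_t}]&\text{if $\Lambda=0$ and $S$ is a L\'evy process},\\
\bP(S_t\ge0)/(t\kappa_t)&\text{if $\Lambda>0$},
\end{cases}
\]
where $\kappa_t:=\int_{[0,\infty)}e^{-\Lambda y}\mu_t(dy)$. In the non-lattice case $\kappa_t=1/\Lambda$.

\begin{theorem}\label{T1}
If $\Lambda=0$, then under Condition~\ref{CF},
\[
\lim_{t\to\infty}\frac{\bE[F(I_t)]}{R_t}=\bW[F(I_\infty)].
\]
The limit is finite, and it is positive if $F$ is positive.
\end{theorem}

\begin{theorem}\label{T2}
If $\Lambda>0$, then under Condition~\ref{CF}, as $t\to\infty$,
\[
\frac{\bE[F(I_t)]}{R_t}=\int_\R e^{-\Lambda y}\,\Phi_F(y)\,\mu_t(dy)+o(1),\qquad
\Phi_F(y):=(\bW\otimes\hat\bW)\big[F(I_\infty+e^{-y}\hat J_\infty)\big].
\]
The integral is bounded in $t$, and it is bounded away from zero if $F$ is positive.
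\end{theorem}

\begin{corollary}\label{Cor}
Let $S$ be a random walk and let $F$ be positive and satisfy Condition~\ref{CF}. Then $\bE[F(I_n)]/\bP(\tau_0^->n)$ is bounded away from $0$ and $\infty$. It converges if $\Lambda=0$ or if $S$ is aperiodic.
\end{corollary}

Now let $0<\theta\le\Lambda$. Since $\cL(\theta-\lambda)\ge\cL(\theta)$ for all $\lambda\ge0$, Theorem~\ref{T1} applies to $\hat S$ under $\bP^{(\theta)}$. Denote the resulting rate and measure by $R_t^*$ and $\bW^*$. Put $f(y):=(1+y)^{-\theta}$ for a random walk, and $f(y):=\bE[(y+I_1)^{-\theta}]/\cL(\theta)$ for a L\'evy process.

\begin{theorem}\label{T3}
Let $F$ be bounded and measurable, with $F(x)\sim K_0x^{-\theta}$ as $x\to\infty$ for some $K_0>0$ and $0<\theta\le\Lambda$. Then $\bW^*[f(I_\infty)]\in(0,\infty)$ and, as $t\to\infty$,
\[
\bE[F(I_t)]\sim K_0\,\bW^*[f(I_\infty)]\cdot\cL(\theta)^t\,R_t^* .
\]
\end{theorem}

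The power asymptotics of $F$ in Theorem~\ref{T3} is also assumed in \cite{Xu}. We do not treat other functions in the range $\theta\le\Lambda$.

\begin{remark}
The coefficients can be written out using \eqref{VV} and \eqref{W}. For a random walk with $\Lambda=0$, splitting the path at its first minimum gives
\[
\bW[F(I_\infty)]=\sum_{k\ge0}\bE\big[F(I_k+e^{-S_k}I^\uparrow_\infty);\ S_k<S_j\text{ for all }j<k\big],
\]
where $I_\infty^\uparrow$ is independent of $S$ and has the law of $I_\infty$ under $\bW_0$. This is the constant of Case~I in \cite{Xu}. If $S$ drifts to $-\infty$ under $\bQ$, then $\hat V(\infty)<\infty$, and $\hat V(\infty)\bW$ is the integral over $s\in\T$ of the law of $S$ sent to $+\infty$ after time $s$. Moreover $\hat\bW/\hat V(\infty)$ is the law of $\hat S$. The coefficients become
\[
\bW[F(I_\infty)]=\frac1{\hat V(\infty)}\int_\T\bE[F(I_s)]\,ds,\qquad
\Phi_F(y)=\int_\T\bQ\big[F(I_s+e^{-y}\hat J'_\infty)\big]ds,
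\]
for $\Lambda=0$ and $\Lambda>0$ respectively, where $\hat J'_\infty$ is an independent copy of $\hat J_\infty$. For a random walk with $\Lambda=0$ we have $\hat V(\infty)=\bE[\tau_0^-]$.
\end{remark}

\begin{remark}
The rates in \cite{Xu} follow by inserting the known asymptotics of $\bP(\tau_0^->n)$ or $\bP(S_n\ge0)$. For $\Lambda>0$ the rate $R_n$ is the same for a L\'evy process and for its skeleton $(S_n)$, in line with the prediction in \cite[Section 1]{Xu}. Periodic effects do occur when $\Lambda>0$. For $X=\pm1$ with negative mean, $\bP(\tau_0^->2n-1)=\bP(\tau_0^->2n)$ although $\varrho<1$.
\end{remark}

\begin{remark}
The behaviour of $F$ at $0$ can be relaxed by applying the theorems to a cut-off near $0$. A bounded $F$ need not have a limit at $0$, unless $S$ is a random walk with $\Lambda=0$ that drifts to $-\infty$; only then does the limit measure have an atom at $0$. For a L\'evy process with $\Lambda=0$, the moment bound in Proposition~\ref{Ptrunc} extends Theorem~\ref{T1} to all $F$ such that $x^aF(x)$ is bounded and continuous on $(0,\infty)$ for some $a\in(0,1)$. This is the class considered in \cite{MS}.
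\end{remark}

\section{Auxiliary results}\label{S3}

Constants $C$ may change from line to line. They may depend on the law of $S$ and on fixed parameters such as $\eta$ and $\theta$, but not on time. Dependence on a level $x$ is shown as $C_x$. We write $a\asymp b$ if $a/C\le b\le Ca$. Put
\[
\phi(y):=e^{-\Lambda y}\one_{\{y\ge0\}},\qquad A_t(x):=\bQ[\phi(x+S_t)],\qquad A_t:=A_t(0)=\varrho^{-t}\bP(S_t\ge0).
\]
The function $\bP(S_t>0)$ is positive and lower semicontinuous for $t>0$. Hence $A_t$ is bounded away from zero on $[1,t_0]$ for every $t_0$. By \eqref{chernoff} and $A_{t+s}\ge A_tA_s$, we get $\log A_t=o(t)$. If $\Lambda>0$ we set $u_t:=A_t/\kappa_t$, so that $R_t=\varrho^tu_t/t$.

\subsection{Ratio limits}

\begin{lemma}\label{Lent}
For each fixed $m>0$, as $t\to\infty$ and uniformly in $x\in\R$,
\[
\bQ\big[|A_{t-m}(x+S_m)-A_t(x)|\big]=o(1)\,\big(A_t(x)+A_t\big).
\]
\end{lemma}

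\begin{proof}
Let $\bQ'$ have density $(\phi(x+S_t)+A_t)/(A_t(x)+A_t)$ with respect to $\bQ$. This density is at most $2/A_t$, so the relative entropy of $\bQ'$ is at most $\log(2/A_t)=o(t)$. The first $\lfloor t/m\rfloor$ consecutive increments over intervals of length $m$ are i.i.d.\ under $\bQ$. Under $\bQ'$ each has density $z\mapsto(A_{t-m}(x+z)+A_t)/(A_t(x)+A_t)$ with respect to its $\bQ$-law. Relative entropy with respect to a product measure is superadditive, so each increment has relative entropy at most $\log(2/A_t)/\lfloor t/m\rfloor\to0$. Pinsker's inequality gives the claim.
\end{proof}

\begin{lemma}\label{Lratio}
\begin{enumerate}
\item[\rm(i)] For every $\eta>0$ we have $A_t(x)\le Ce^{\eta|x|}A_t$ for all $t\ge1$ and $x\in\R$.
\item[\rm(ii)] If $\Lambda=0$, then $A_{t+s}(x)\sim A_t$ as $t\to\infty$, for all $s$ and $x$.
\item[\rm(iii)] If $\Lambda>0$, then $u_{t+s}\sim u_t$ for all $s$. Moreover $\bQ[\Gamma(S_t)]=u_t(\int\Gamma\,d\mu_t+o(1))$ whenever $\Gamma$ is locally of bounded variation and $|\Gamma(y)|\le Ce^{-\lambda|y|}$ for some $\lambda>0$.
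\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: supports.} We claim that, given $y,\eps>0$, for all large $m$ every point of $G_m\cap[-y,y]$ is within $\eps$ of the support of $S_m$. Take $a_-<0<a_+$ in the support of $X$. Choose a finite set $D$ of integer combinations of differences of support points that is $\eps$-dense in $G\cap[-y',y']$, where $y':=y+a_+-a_-$. Taking for $z_0$ the sum of all the subtracted terms, we see that $z_0$ and $z_0+D$ lie in the support of $S_k$ for some integer $k$. By adding steps $a_\pm$, for all large $m$ we find $z_1$ in the support of $S_{m-k}$ with $z_0+z_1\in[a_-,a_+]$. Then $z_0+z_1+D$ lies in the support of $S_m$, which proves the claim.

\emph{Step 2: pointwise estimates.} Let $\kappa_t(x):=\int\phi(x+z)\mu_t(dz)$ if $\Lambda>0$, and $\kappa_t(x):=1$ if $\Lambda=0$. This function is bounded away from $0$ and $\infty$, and $\kappa_{t-m}(x+S_m)=\kappa_t(x)$ a.s. Put $b_t(x):=A_t(x)/\kappa_t(x)$ and $b_t:=b_t(0)$. Lemma~\ref{Lent} then holds with $b$ in place of $A$. Hence every fixed set charged by $S_m$ contains a point $z=z(t,x)$ with
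\[
b_{t-m}(x+z)=b_t(x)+o(1)(b_t(x)+b_t),
\]
uniformly in $x$. We deduce that, given $y,\eps>0$, for all large $m$,
\begin{equation}\label{pointwise}
\limsup_{t\to\infty}\ \sup_{x\in\R,\ |z|\le y}\frac{|b_{t-m}(x+z)-b_t(x)|}{b_t(x)+b_t}\le\eps .
\end{equation}
There are three cases.
\begin{itemize}
\item If $\Lambda=0$, then $b_{t-m}$ is non-decreasing, and we use one point below $-y$ and one above $y$.
\item If $\Lambda>0$ and $G=\R$, then $e^{\Lambda x}b_{t-m}(x)$ is non-decreasing. We cover $[-y-1,y+1]$ by finitely many short intervals, each charged by $S_m$ by Step~1, and use points on either side of $z$.
\item If $\Lambda>0$ and $G=h\mathbb Z$, then $z\mapsto b_{t-m}(x+z)$ is constant on consecutive half-open intervals of length $h$. Each of them that meets $[-y,y]$ contains an atom of $S_m$ by Step~1.
\end{itemize}

\emph{Step 3: conclusion.} Apply \eqref{pointwise} at $x=z=0$, with both $m$ and $m+s$. As $\eps$ is arbitrary, $b_{t+s}\sim b_t$. Comparing \eqref{pointwise} at $z$ and at $0$, we obtain for every $y$ that
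\begin{equation}\label{shift}
\sup_{x\in\R,\ |z|\le y}\frac{|b_t(x+z)-b_t(x)|}{b_t(x)+b_t}\to0 .
\end{equation}
This gives (ii). Iterating \eqref{shift} with $y=1$ gives $b_t(x)+b_t\le2(1+\eta)^{|x|+1}b_t$ for large $t$. This proves (i), since for bounded $t$ it follows from $A_t(x)\le1$.

If $\Lambda>0$, then $b_t=u_t$, and \eqref{shift} says that
\[
u_t^{-1}\bQ[e^{-\Lambda S_t};S_t\ge x]-\int_{[x,\infty)}e^{-\Lambda z}\mu_t(dz)\to0
\]
locally uniformly in $x$. Integration by parts gives (iii) for compactly supported $\Gamma$. The general case follows from (i) and the bound $\bQ(S_t\in[j,j+1))\le e^\Lambda A_t(-j)$.
\end{proof}

We use three smoother quantities. For $\eta>0$ let
\[
B_t:=\bQ[e^{-S_t^--\Lambda S_t^+}],\qquad g_t:=\bQ[e^{-\eta|S_t|}],\qquad d_t:=\bQ[e^{\eta L_t-\eta(S_t-L_t)}].
\]
All statements about $g$ and $d$ below hold for every $\eta>0$. The three functions are positive and continuous. They are also supermultiplicative, for example $d_{t+s}\ge d_td_s$, because $S_t^\pm$ and $S_t-2L_t$ are subadditive under concatenation of paths. Summing over the intervals $[j,j+1)$ and using Lemma~\ref{Lratio}, we get
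\begin{equation}\label{B}
B_t\asymp A_t\ \ (t\ge1),\qquad g_t\le CB_t,\qquad B_{t+s}\asymp B_t\ \ (0\le s\le1).
\end{equation}
For the last relation, note that $B_t\le CB_{t+s}\le C^2B_{t+1}$ by supermultiplicativity, and $B_{t+1}\le CB_t$ by Lemma~\ref{Lratio}. If $\Lambda=0$, then $\bP(S_t\in[j,j+1))=o(A_t)$ for each $j$. Dominated convergence then gives
\begin{equation}\label{B0}
g_t=o(B_t)\quad\text{and}\quad B_{t+1}\sim B_t\sim A_t\qquad(\Lambda=0).
\end{equation}
On $\{L_s\ge-z\}$ we have $z+S_s\ge S_s-L_s$ and $e^{\eta(z+L_s)}\ge1$. Hence
\begin{equation}\label{E}
\bQ[e^{-\lambda(z+S_s)};L_s\ge-z]\le e^{\eta z}d_s,\qquad z\ge0,\ \lambda\ge\eta .
\end{equation}

\subsection{A convolution inequality}

We use the following form of the Littlewood--Offord lemma \cite{Erd}. If $v_1,\dots,v_N\ge\delta$ and $\xi_1,\dots,\xi_N$ are independent and uniform on $\{0,1\}$, then $\sum\xi_iv_i$ lies in any given half-open interval of length $\delta$ with probability at most $\binom{N}{\lfloor N/2\rfloor}2^{-N}\le(N+1)^{-1/2}$.

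\begin{lemma}\label{LLO}
There are $C,c>0$ such that, for all integers $1\le k<n$, all $j\in\mathbb Z$ and all measurable $\psi:\R\to[0,1]$,
\[
\bQ\big[\psi(S_n);S_k\in[j,j+1)\big]\le\frac{C}{\sqrt{k\wedge(n-k)}}\,\bQ[\psi(S_n)]+2e^{-cn}.
\]
\end{lemma}

\begin{proof}
Let $X_i:=S_i-S_{i-1}$. Choose $\delta,p>0$ such that $\bQ(X\le0)\ge2p$ and $\bQ(X\ge\delta)\ge2p$. By Hoeffding's inequality, outside an event of probability at most $2e^{-2p^2n}$, at least $pn$ of $X_1,\dots,X_n$ are $\le0$ and at least $pn$ are $\ge\delta$. Condition on the unordered collection of steps and suppose it has this property. Then $S_n$ is fixed and the order of the steps is uniform.

Let $l:=k\wedge(n-k)$. Form the pairs $(X_i,X_{n+1-i})$ for $1\le i\le\lfloor pl/2\rfloor$. Exactly one member of each pair contributes to $S_k$. Let $N$ be the number of pairs whose members differ by at least $\delta$. When the pairs are revealed one by one, at least $pn/2$ steps of each of the two kinds always remain. So $N$ dominates a binomial variable with parameters $\lfloor pl/2\rfloor$ and $p^2/4$, and the mean of $(N+1)^{-1}$ is at most $C/l$.

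Condition further on the unordered pairs and on all unpaired steps. The orders within the pairs are independent and uniform. By the Littlewood--Offord lemma, $S_k\in[j,j+1)$ has conditional probability at most $\lceil1/\delta\rceil(N+1)^{-1/2}$. By Jensen's inequality, its probability given the unordered collection is at most $Cl^{-1/2}$.
\end{proof}

Taking $\psi\equiv1$ and letting $n\to\infty$ gives $g_k\le Ck^{-1/2}$. By supermultiplicativity, $g_s\le Cs^{-1/2}$ for all $s\ge1$. The next inequality contains \eqref{introkey}.

\begin{proposition}\label{Pkey}
For all $0\le s\le t$,
\[
g_sB_{t-s}\le C\big(1+s\wedge(t-s)\big)^{-1/2}B_t .
\]
\end{proposition}

\begin{proof}
Let $1\le k<n$ be integers and $l:=k\wedge(n-k)$. On $\{S_k\in[j,j+1)\}$ we have $\phi(S_n-S_k)\le e^\Lambda\phi(S_n-j)$. By Lemma~\ref{LLO},
\[
g_kA_{n-k}=\bQ[e^{-\eta|S_k|}\phi(S_n-S_k)]\le C\sum_{j\in\mathbb Z}e^{-\eta|j|}\big(l^{-1/2}A_n(-j)+e^{-cn}\big)\le Cl^{-1/2}A_n .
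\]
The last step uses Lemma~\ref{Lratio}(i) with $\eta/2$, together with $\log A_n=o(n)$. If $s\wedge(t-s)\ge1$, round $s$ and $t-s$ up to integers and use supermultiplicativity and \eqref{B}. Otherwise use $g_sB_{t-s}\le CB_sB_{t-s}\le CB_t$.
\end{proof}

Let $w$ be a positive function on $\T$. We call a finite measure $\gamma$ on $\T$ \emph{$w$-tight} if
\[
\eps_K(\gamma,w):=\sup_t\frac1{w_t}\int_{[K,t]}w_{t-s}\,\gamma(ds)
\]
is finite for $K=0$ and tends to $0$ as $K\to\infty$. Write $\exp_*\gamma:=\sum_{j\ge0}\gamma^{*j}/j!$. If $s_1+\dots+s_j\ge K$, then some $s_i$ is at least $K/j$. Hence $\eps_K(\gamma^{*j},w)\le j\,\eps_{K/j}(\gamma,w)\,\eps_0(\gamma,w)^{j-1}$, and dominated convergence shows that
\begin{equation}\label{exp}
\text{if $\gamma$ is $w$-tight, then so is $\exp_*\gamma$.}
\end{equation}

\begin{lemma}\label{Ltight}
The measures $c(ds):=\one_{\{s\ge1\}}s^{-1}g_s\,ds$ and $d_s\,ds$ are finite and $B$-tight. Moreover $td_t\le CB_t$, and $td_t=o(B_t)$ if $\Lambda=0$.
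\end{lemma}

\begin{proof}
The measure $c$ is finite because $g_s\le Cs^{-1/2}$. By Proposition~\ref{Pkey}, for $K\ge1$,
\[
\eps_K(c,B)\le C\sup_t\int_{[K,t]}s^{-1}\big(1+s\wedge(t-s)\big)^{-1/2}ds\le CK^{-1/2}.
\]
For a random walk, \eqref{spitzer} says that $d_s\,ds=\exp_*c$, so \eqref{exp} applies. For a L\'evy process, let $d'$ be the function $d$ of the skeleton $(S_n)$. The skeleton has a larger minimum, so $d_s\le Cd_{\lceil s\rceil}\le Cd'_{\lceil s\rceil}$. The claim then follows from the random walk case and \eqref{B}.

Finally, \eqref{rec} gives $td_t=\int_{[0,t)}d_sg_{t-s}\,ds\le CB_t$. If $\Lambda=0$, the part $s<K$ is $o(B_t)$ by \eqref{B0}, and the rest is at most $C\eps_K(d_s\,ds,B)B_t$.
\end{proof}

In particular, \eqref{VV} gives $V(z)+\hat V(z)\le Ce^{\eta z}$ for every $\eta>0$.

\subsection{Staying above a level}

Let $H_t(z):=\bP(L_t\ge-z)$ and $r_t:=\bE[e^{L_t}]$. For oscillating random walks, the last assertion of the next proposition goes back to \cite{BD}.

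\begin{proposition}\label{P0}
Let $\Lambda=0$. Then $r_{t+s}\sim r_t$ for all $s$, and $d_s\,ds$ is $r$-tight. For every $\theta>0$ we have $\bE[e^{\theta L_t}]\sim\widetilde V(\theta)R_t$. Moreover $H_t(z)\sim V(z)R_t$ at every continuity point $z>0$ of $V$.
\end{proposition}

\begin{proof}
By \eqref{rec}, $tr_t=\int_{(0,t]}B_sr_{t-s}\,ds$. The function $r$ is non-increasing and supermultiplicative, so $r_{t-s}\le r_t/r_s$. Given $\eps>0$, use \eqref{B0} to choose an integer $K$ such that $B_{s+1}\ge(1-\eps)B_s$ for $s>K$. Then
\[
(t+1)r_{t+1}\ge\int_{(K,t]}B_{s+1}r_{t-s}\,ds\ge(1-\eps)(t-K/r_K)\,r_t .
\]
Hence $r_{t+1}\sim r_t$, and $r_{t+s}\sim r_t$ by monotonicity.

Let $\gamma(ds)=\gamma_s\,ds$ be either of the measures in Lemma~\ref{Ltight}. In both cases $s\gamma_s/B_s$ is bounded and tends to $0$. Write $t=s+(t-s)$ and insert the equation for $(t-s)r_{t-s}$:
\begin{align*}
t\int_{[K,t]}\gamma_sr_{t-s}\,ds&=\int_{[K,t]}s\gamma_s\,r_{t-s}\,ds+\int_{(0,t]}r_{t-v}\int_{[K,v)}\gamma_sB_{v-s}\,ds\,dv\\
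&\le\Big(\sup_{s\ge K}\frac{s\gamma_s}{B_s}+\eps_K(\gamma,B)\Big)\,tr_t .
\end{align*}
So both measures are $r$-tight.

Now consider the signed measure
\[
\gamma^\theta(ds):=\one_{\{s>0\}}\,s^{-1}\,\bE[e^{-\theta S_s^-}-e^{-S_s^-}]\,ds .
\]
On $[1,\infty)$ we have $|\gamma^\theta|\le c$, with $\eta=\theta\wedge1$. On $(0,1)$ it is finite, since $\bE[|S_s|\wedge1]\le C\sqrt s$ for a L\'evy process. So $|\gamma^\theta|$ is $r$-tight, and by \eqref{exp} so is $\exp_*|\gamma^\theta|$. By \eqref{spitzer} with $\beta=0$, and since $r_{t-s}\sim r_t$,
\[
\frac{\bE[e^{\theta L_t}]}{r_t}=\int_{[0,t]}\frac{r_{t-s}}{r_t}\,(\exp_*\gamma^\theta)(ds)\longrightarrow e^{\gamma^\theta(\T)}=\frac{\widetilde V(\theta)}{\widetilde V(1)} .
\]
The last equality follows by dividing \eqref{spitzer} for $(\alpha,\beta)=(\theta,1)$ by the same identity for $(1,1)$, letting $q\downarrow0$ and using \eqref{VV}. For a random walk the argument also works with $\theta=\infty$, and gives $\bP(L_t=0)\sim r_t/\widetilde V(1)$. Thus $R_t\sim r_t/\widetilde V(1)$ in both settings. The continuity theorem for Laplace transforms completes the proof.
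\end{proof}

\begin{proposition}\label{P1}
Let $\Lambda>0$ and $z\ge0$. Let $\Gamma$ be locally of bounded variation, vanish on $(-\infty,0)$, and satisfy $|\Gamma(y)|\le Ce^{-\lambda y}$ for some $\lambda>0$. Then
\[
\frac t{u_t}\,\bQ[\Gamma(z+S_t);L_t\ge-z]=V(z)\int\Gamma(z+y)\hat V(z+y)\,\mu_t(dy)+o(1).
\]
\end{proposition}

\begin{proof}
Let $\pi_s$ be the $\bQ$-law of $(-L_s,S_s-L_s)$. Inverting the Laplace transforms in \eqref{rec} shows that $t\pi_t$ is the integral over $s\in[0,t)$ of the convolution of $\pi_s$ with the law of $(S_{t-s}^-,S_{t-s}^+)$. Put $Y:=z+b-a+S_{t-s}$. The condition $a+S^-_{t-s}\le z$ holds exactly when $a\le z$ and $Y\ge b$. Therefore
\[
t\,\bQ[\Gamma(z+S_t);L_t\ge-z]=\int_{[0,t)}ds\int\pi_s(da,db)\,\one_{\{a\le z\}}\,\bQ[\Gamma(Y);Y\ge b].
\]
Take $\eta=\lambda$. For $a\le z$ the inner expectation is at most $C_ze^{-\lambda b}g_{t-s}$ in absolute value. So the $ds$-integrand is at most $C_zd_sB_{t-s}$. By Lemma~\ref{Ltight} and $B_t\asymp u_t$, the times $s\ge K$ contribute at most $C_z\eps_K(d_s\,ds,B)\,u_t$.

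For $s<K$ we have $b-a\in G_s$ for $\pi_s$-almost all $(a,b)$. By Lemma~\ref{Lratio}(iii) and dominated convergence, these times contribute $u_t$ times
\[
\int\Gamma(z+y)\Big(\int_{[0,K)}\pi_s(a\le z,\ b\le z+y)\,ds\Big)\mu_t(dy)+o(1).
\]
Replacing $[0,K)$ by $\T$ changes this by at most $C_z\int_{[K,\infty)}d_s\,ds$. Let $K\to\infty$ and use \eqref{VV}.
\end{proof}

Taking $\Gamma=\phi$ and undoing the change of measure, we get
\begin{equation}\label{H1}
H_t(z)=R_t\Big(V(z)\int e^{-\Lambda y}\hat V(z+y)\,\mu_t(dy)+o(1)\Big)\qquad(\Lambda>0).
\end{equation}
In the non-lattice case, \cite{DS} obtains these asymptotics under the convolution equivalence assumption mentioned in the introduction.

We collect some bounds for later use. Put $w_t:=r_t$ if $\Lambda=0$, and $w_t:=\varrho^td_t$ if $\Lambda>0$. For $z\ge0$ and $\eta>0$ (with $\eta\le\Lambda$ if $\Lambda>0$),
\begin{equation}\label{Hbound}
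H_t(z)\le Ce^{(\Lambda+\eta)z}w_t\ \ (t\ge0),\qquad w_t\le CR_t\ \ (t\ge1).
\end{equation}
For $\Lambda=0$ this follows from Markov's inequality and Proposition~\ref{P0}. For $\Lambda>0$ it follows from \eqref{E} and Lemma~\ref{Ltight}. Combining \eqref{Hbound} with Proposition~\ref{P0} or \eqref{H1}, we obtain for $t\ge1$, $0\le s\le1$ and each $\theta>\Lambda$,
\begin{equation}\label{N}
\bE[e^{\theta L_t}]\asymp R_t\asymp R_{t+s}.
\end{equation}

\section{Proof for Theorems~\ref{T1} and \ref{T2}}\label{S4}

We prove the two theorems together. Define a measure $\nu_t$ and variables $\cI,\cI^K,\ell$ on its space as follows, and define $I_t^K$ for integers $K<t/2$.
\begin{itemize}
\item If $\Lambda=0$, let $\nu_t:=\bW$, $\cI:=I_\infty$, $\cI^K:=I_K$, $\ell:=L_\infty$ and $I_t^K:=I_K$.
\item If $\Lambda>0$, let $\nu_t:=e^{-\Lambda y}\mu_t(dy)\otimes\bW\otimes\hat\bW$ and
\[
\cI:=I_\infty+e^{-y}\hat J_\infty,\quad \cI^K:=I_K+e^{-y}\hat J_K,\quad \ell:=L_\infty\wedge(y+\hat L_\infty),\quad I_t^K:=I_K+\int_{[t-K,t]}e^{-S_s}ds .
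\]
\end{itemize}
We must show that $\bE[F(I_t)]/R_t-\nu_t[F(\cI)]\to0$. By \eqref{W} and \eqref{Hbound}, both $\nu_t(\ell\ge-x)$ and $H_t(x)/R_t$ are bounded in $t\ge1$ for each $x$.

Call $x>0$ \emph{regular} if, for $s=0$ and for $ds$-almost every $s$, the point $x+S_s$ is almost surely a continuity point of $V$ different from $0$. All but countably many $x$ are regular, because the measure $\int_\T e^{-s}\bQ(S_s\in\cdot)\,ds$ has only countably many atoms. We first treat the two ends of the path.

\begin{proposition}\label{Pends}
For regular $x$, every $K\ge1$ and every continuous $F$,
\[
R_t^{-1}\,\bE[F(I_t^K);L_t\ge-x]-\nu_t[F(\cI^K);\ell\ge-x]\to0 .
\]
\end{proposition}

\begin{proof}
On the events in question, $I_t^K$ and $\cI^K$ are at most $(2K+1)e^x$. By the Weierstrass theorem we may take $F$ to be a monomial. Expanding it leads to integrals over times of products
\[
Z:=e^{-S_{s_1}-\dots-S_{s_j}},\qquad Z':=e^{-S_{t-v_1}-\dots-S_{t-v_i}},
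\]
with $0<s_1\le\dots\le s_j=:s\le K$ and $0\le v_1\le\dots\le v_i=:v\le K$. We put $s=0$ if $j=0$, and $v=0$ if $i=0$. It suffices to show bounded convergence for almost all such times. Note that $Z\le C_xe^{-S_s}$ on $\{L_s\ge-x\}$.

If $\Lambda=0$, then $Z'$ is absent. By the Markov property,
\[
\frac{\bE[Z;L_t\ge-x]}{R_t}=\bE\Big[Z\,\frac{H_{t-s}(x+S_s)}{R_t};L_s\ge-x\Big]\to\bE[ZV(x+S_s);L_s\ge-x].
\]
Here we used Proposition~\ref{P0}, with domination from \eqref{Hbound}. By \eqref{W}, the limit equals $\bW[Z;L_\infty\ge-x]$.

If $\Lambda>0$, then $\bE[ZZ';L_t\ge-x]=\varrho^t\bQ[ZZ'e^{-\Lambda S_t};L_t\ge-x]$. Let $\Gamma(y')$ be the $\bQ$-expectation of
\[
Z'e^{-\Lambda S_t}\one_{\{\inf_{[t-v,t]}S\ge-x\}}
\]
given $S_{t-v}=y'$. It does not depend on $t$ and vanishes for $y'<-x$. Moreover $e^{(i+\Lambda)y'}\Gamma(y')$ is non-decreasing, and $\Gamma(y')\le C_xe^{-(1\wedge\Lambda)y'}$. Condition on the path up to time $s$, and apply Proposition~\ref{P1} over the time $t-s-v$ to the function $\Gamma(\cdot-x)$ with $z=x+S_s$. By \eqref{E} and Lemma~\ref{Ltight}, the left side of that proposition is at most $C_xe^{z/2}$, which provides domination. Hence
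\[
\frac{\bE[ZZ';L_t\ge-x]}{R_t}=\bQ[ZV(x+S_s);L_s\ge-x]\int\Gamma(y')\hat V(x+y')\,\mu_{t-v}(dy')+o(1).
\]
The first factor is again $\bW[Z;L_\infty\ge-x]$. By duality, a path of length $v$ started from $\mu_{t-v}$ and run backwards is a path of $\hat S$ started from $\mu_t$. So the second factor equals
\[
\int e^{-\Lambda y}\,\bQ\Big[\prod_{k\le i}e^{-y-\hat S_{v_k}}\cdot\hat V(x+y+\hat S_v);\ \hat L_v\ge-x-y\Big]\mu_t(dy).
\]
By \eqref{W} for $\hat\bW$, this is $\int e^{-\Lambda y}\,\hat\bW[\prod_{k\le i}e^{-y-\hat S_{v_k}};\,y+\hat L_\infty\ge-x]\,\mu_t(dy)$, as required.
\end{proof}

Next we show that the rest of the path does not contribute.

\begin{proposition}\label{Pmid}
For every $x>0$,
\[
\lim_{K\to\infty}\ \sup_{t>2K}\Big(R_t^{-1}\,\bE[I_t-I_t^K;L_t\ge-x]+\nu_t[\cI-\cI^K;\ell\ge-x]\Big)=0 .
\]
\end{proposition}

\begin{proof}
Take $\eta=1/2$ if $\Lambda=0$, and $\eta=(1\wedge\Lambda)/2$ otherwise. By the Markov property, \eqref{Hbound} and \eqref{E},
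\[
\bE[e^{-S_s};L_t\ge-x]\le C_xw_{t-s}\,\varrho^s\,\bQ[e^{-(1-\eta)S_s};L_s\ge-x]\le C_xw_{t-s}\,\varrho^sd_s .
\]
If $\Lambda=0$, the integral over $s\in(K,t]$ is at most $C_x\eps_K(d_s\,ds,r)R_t$. If $\Lambda>0$, then by symmetry and Lemma~\ref{Ltight},
\[
\varrho^t\int_{(K,t-K)}d_sd_{t-s}\,ds\le\frac{C\varrho^t}{t}\int_{(K,t/2]}d_sB_{t-s}\,ds\le C\eps_K(d_s\,ds,B)\,R_t .
\]
For the second term, \eqref{W}, \eqref{E} and $V(y)\le Ce^{y/2}$ give $\bW[e^{-z-S_s};L_\infty\ge-z]\le Ce^{\eta z}d_s$ for $z\ge0$. The same bound holds for $\hat\bW$, because $S$ and $\hat S$ have the same function $d$ by \eqref{spitzer}. Use it with $z=x$ for $\bW$, and with $z=x+y$ for $\hat\bW$. Since $\eta<\Lambda$ when $\Lambda>0$, we get $\nu_t[\cI-\cI^K;\ell\ge-x]\le C_x\int_{(K,\infty)}d_s\,ds$.
\end{proof}

It remains to discard paths with a low minimum. For a L\'evy process this takes some work, because the path may visit a low level too briefly to affect $I_t$.

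\begin{proposition}\label{Ptrunc}
Let $\Lambda<\theta<\Lambda+1$. Then $\bE[J_t^{-\theta}]\le CR_t$ for $t\ge2$, and
\[
\lim_{x\to\infty}\ \limsup_{t\to\infty}\ R_t^{-1}\,\bE[J_t^{-\theta};L_t<-x]=0 .
\]
\end{proposition}

\begin{proof}
Let $N_t:=\bE[e^{\theta L_t}]$. Applying \eqref{N} with $\theta$ and with a slightly smaller exponent, we find $\delta(x)\to0$ such that
\begin{equation}\label{delta}
\bE[e^{\theta L_t};L_t\le-x]\le\delta(x)N_t,\qquad t\ge1 .
\end{equation}
For a random walk $J_t\ge e^{-L_t}$, and both claims follow.

Now let $S$ be a L\'evy process, so that $J_t=I_t$. Put $M_t:=\bE[I_t^{-\theta}]$ and $\chi_t:=\sup_{2\le s\le t}M_s/N_s$. For $x\ge1$ let $T:=\inf\{s:S_s<-x\}$. On $\{T\le t\}$, the infimum over $[0,t]$ equals the infimum over $[T,t]$. So the strong Markov property and \eqref{delta} give
\begin{equation}\label{Delta}
\begin{split}
\Delta_t&:=\bE[(I_t-I_T)^{-\theta};T\le t-2]=\bE[e^{\theta S_T}M_{t-T};T\le t-2]\\
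&\le\chi_t\,\bE[e^{\theta S_T}N_{t-T};T\le t]=\chi_t\,\bE[e^{\theta L_t};T\le t]\le\delta(x)\chi_tN_t .
\end{split}
\end{equation}

We next bound the probability that $I_t$ is small. Fix $t\ge2$ and $\eps\in(0,1]$. Let $\zeta:=1\wedge\inf\{s:|S_s|>1\}$ and $U_s:=I_t-I_s$. Differentiating $(\eps-U_s)^+$ in $s$ gives
\[
\eps\one_{\{U_\zeta\le\eps\}}\ge(\eps-U_\zeta)^+\ge\int_0^\zeta e^{-S_s}\one_{\{U_s<\eps\}}ds .
\]
Given the path up to time $s<\zeta$, the event $\{U_s<\eps\}$ has probability at least $\bP(I_t<\eps/e)$. Since $\bE[\zeta]>0$, we obtain
\begin{equation}\label{small}
\bP(I_t<\eps/e)\le C\eps\,\bP(U_\zeta\le\eps).
\end{equation}
For $t=2$ we have $U_\zeta\ge\int_1^2e^{-S_s}ds$. The Markov and Jensen inequalities then give $\bP(U_\zeta\le\eps)\le\eps^\Lambda\int_1^2\varrho^sds\le\eps^\Lambda$. As $\theta<\Lambda+1$, it follows that $M_2<\infty$. Hence $\chi_t<\infty$ for every $t$.

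Let $t\ge4$. Take $\lambda=0$ if $\Lambda=0$. Otherwise take $\lambda\in[0,\Lambda)$ with $\lambda>\theta-1$. By \eqref{E} and \eqref{Hbound}, $\bE[e^{\lambda S_s};L_s\ge-x]\le C_xR_s$ for $s\ge1$. We have $U_\zeta\ge\int_{t-3}^{t-2}e^{-S_s}ds$, and on $\{T\le t-2\}$ also $U_\zeta\ge I_t-I_T$. Therefore
\[
\bP(U_\zeta\le\eps)\le\eps^\lambda\int_{t-3}^{t-2}\bE[e^{\lambda S_s};L_s\ge-x]\,ds+\eps^\theta\Delta_t\le C_x\eps^\lambda N_t+\eps^\theta\Delta_t .
\]
Since $1+\lambda>\theta$, inserting this into \eqref{small} and integrating gives $\bE[I_t^{-\theta};I_t<1/e]\le C_xN_t+C\Delta_t$. Also $\bE[I_t^{-\theta};I_t\ge1/e]\le e^\theta H_{t-2}(x)+\Delta_t$. With \eqref{Delta}, this shows that
\[
M_t\le\big(C_x+C\delta(x)\chi_t\big)N_t,\qquad t\ge4,
\]
where $C$ does not depend on $x$. Choose $x$ with $C\delta(x)\le1/2$. Then $\chi_t\le\max(\chi_4,\,C_x+\chi_t/2)$, so $\chi$ is bounded. This is the first claim.

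Finally, for $x'>x\ge1$, the Markov property at time $t-2$ gives
\[
\bE[I_t^{-\theta};L_t<-x']\le\Delta_t+M_{t-2}\,\bP(L_2<x-x')\le C\big(\delta(x)+\bP(L_2<x-x')\big)R_t .
\]
Taking $x=x'/2$ proves the second claim.
\end{proof}

\begin{proof}[Proof for Theorems~\ref{T1} and \ref{T2}]
Decreasing $\theta$ if necessary, we may assume $\theta<\Lambda+1$. Let $F_0(u):=(1+u)^{-\theta}$. Then $|F|\le CF_0$ and $F_0(I_t)\le J_t^{-\theta}$. Since $F$ is bounded and uniformly continuous, for each $\eps>0$ there is a constant $C_\eps$ with $|F(u)-F(u')|\le\eps+C_\eps|u-u'|$. So Propositions~\ref{Pends} and~\ref{Pmid} give, for regular $x$,
\begin{equation}\label{restricted}
R_t^{-1}\,\bE[F(I_t);L_t\ge-x]-\nu_t[F(\cI);\ell\ge-x]\to0 .
\end{equation}
Proposition~\ref{Ptrunc} allows us to let $x\to\infty$ in the first term. To do the same in the second, we show that
\begin{equation}\label{limitside}
\lim_{x\to\infty}\ \sup_t\ \nu_t[F_0(\cI);\ell<-x]=0 .
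\end{equation}
By \eqref{restricted} for $F_0$ and Proposition~\ref{Ptrunc}, there is $\eps(x)\to0$ such that, for all regular $x<x'$,
\[
\limsup_{t\to\infty}\nu_t[F_0(\cI);-x'\le\ell<-x]\le\eps(x).
\]
If $\nu_t$ does not depend on $t$, let $x'\to\infty$ to get \eqref{limitside}. Otherwise $\Lambda>0$ and $G=h\mathbb Z$. For any $t'$ and $t$, a shift of $y$ by an amount in $[0,h)$ maps $\mu_{t'}$ to $\mu_t$. This shift decreases $\cI$ and increases $\ell$ by at most $h$. Hence
\[
\nu_{t'}[F_0(\cI);-x'\le\ell<-x-h]\le e^{\Lambda h}\,\nu_t[F_0(\cI);-x'\le\ell<-x].
\]
Letting $t\to\infty$ and then $x'\to\infty$ proves \eqref{limitside} in this case too.

Thus $\bE[F(I_t)]/R_t-\nu_t[F(\cI)]\to0$, and $\nu_t[|F(\cI)|]$ is bounded in $t$. By Proposition~\ref{Pmid}, $\cI$ is finite almost everywhere. If $F$ is positive, it follows that $\bW[F(I_\infty)]>0$ when $\Lambda=0$, and that $\Phi_F>0$ when $\Lambda>0$. By Fatou's lemma $\Phi_F$ is lower semicontinuous, so it is bounded away from zero on compact sets. This gives the uniform lower bound in Theorem~\ref{T2}.
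\end{proof}

\begin{proof}[Proof for Corollary~\ref{Cor}]
For $\Lambda=0$ this is Theorem~\ref{T1}. For $\Lambda>0$, divide the formula of Theorem~\ref{T2} by \eqref{H1} with $z=0$. This gives
\[
\frac{\bE[F(I_n)]}{\bP(\tau_0^->n)}=\frac{\int e^{-\Lambda y}\Phi_F(y)\,\mu_n(dy)}{\int e^{-\Lambda y}\hat V(y)\,\mu_n(dy)}+o(1).
\]
Both integrals are bounded away from $0$ and $\infty$, and they do not depend on $n$ if $S$ is aperiodic.
\end{proof}

\section{Proof for Theorem~\ref{T3}}\label{S5}

As in \cite{Xu}, we use a change of measure and time reversal. For a random walk, $e^{S_n}J_n$ has the law of $1+\hat I_n$ under $\bP^{(\theta)}$. Hence
\[
\bE[J_n^{-\theta}]=\cL(\theta)^n\,\bE^{(\theta)}[f(\hat I_n)].
\]
For a L\'evy process, write $I_t=I_{t-1}+e^{-S_{t-1}}Y$, where $Y$ is a copy of $I_1$ independent of the path up to time $t-1$. Changing the measure up to that time only, we get
\[
\bE[J_t^{-\theta}]=\cL(\theta)^t\,\bE^{(\theta)}[f(\hat I_{t-1})].
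\]
In this case Jensen's inequality gives $\bE[I_1^{-\theta}]\le\int_0^1\cL(\theta)^sds<\infty$. So in both cases $f$ is positive, bounded and continuous on $[0,\infty)$, and $f(y)=O(y^{-\theta})$. Theorem~\ref{T1} and Proposition~\ref{P0}, applied to $\hat S$ under $\bP^{(\theta)}$, yield $R^*_{t-1}\sim R^*_t$ and
\begin{equation}\label{moment}
\bE[J_t^{-\theta}]\sim\bW^*[f(I_\infty)]\cdot\cL(\theta)^tR_t^*,
\end{equation}
with a positive and finite coefficient.

For $\theta'>\theta$ and $\eps>0$, the assumptions on $F$ give
\[
|F(I_t)-K_0J_t^{-\theta}|\le\eps J_t^{-\theta}+C_\eps J_t^{-\theta'}.
\]
By \eqref{moment}, it therefore suffices to find $\theta'>\theta$ with $\bE[J_t^{-\theta'}]=o(\cL(\theta)^tR_t^*)$.

If $\theta<\Lambda$, take $\theta'=\Lambda$. The identities above, applied with $\Lambda$, give $\bE[J_t^{-\Lambda}]\le C\varrho^t$. This is enough, because $\varrho<\cL(\theta)$ and $\log R_t^*=o(t)$.

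If $\theta=\Lambda$, take $\theta'=\Lambda+1/2$ and $\eta=1\wedge\Lambda$. By Proposition~\ref{Ptrunc} and \eqref{B},
\[
\bE[J_t^{-\theta'}]\le CR_t\le C\varrho^tB_t/t\le C\varrho^tg_t/t .
\]
Let $B^*$ and $r^*$ be the functions $B$ and $r$ of $\hat S$ under $\bQ$. That process has minimiser $0$ and the same function $g$ as $S$, so \eqref{B0} gives $g_t=o(B_t^*)$. By \eqref{rec} and \eqref{B},
\[
tr_t^*\ge\int_{(t-1,t]}B_s^*\,r^*_{t-s}\,ds\ge B_t^*/C .
\]
Since $r_t^*\asymp R_t^*$, we conclude that $g_t/t=o(R_t^*)$. This completes the proof. \qed

\end{document}
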